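# The tautological ring of $\overline{\mathcal A}_g$ by stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of van der Geer's description of the tautological ring of a toroidal compactification of $\mathcal A_g$. Earlier proofs in characteristic zero apply a Riemann–Roch theorem to a compactified universal family. We show instead that a relation among $\lambda$-classes which holds on all the open stacks $\mathcal A_h$ automatically holds on their compactifications. The proof works over every field and over $\mathbb Z$.

## 1. Introduction

The base is a field or $\mathbb Z$, and Chow groups have rational coefficients. Let $\mathcal A_g$ be the moduli stack of principally polarized abelian varieties of dimension $g$. Let $\overline{\mathcal A}_g$ be any smooth toroidal compactification, with its semi-abelian scheme $G$. The Hodge bundle $\mathbb E$ is the conormal bundle of the zero section of $G$. Put $\lambda_i=c_i(\mathbb E)$ and
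$$R_g=\mathbb Q[u_1,\dots,u_g]\big/\big((1+u_1+\dots+u_g)(1-u_1+\dots+(-1)^gu_g)-1\big).$$
Here $\deg u_i=i$, and the ideal is generated by the homogeneous components of the displayed element.

**Theorem A** ([vdG, Main Theorem 1.11]). *The map $u_i\mapsto\lambda_i$ is an isomorphism from $R_g$ onto the $\mathbb Q$-subalgebra of $CH^*(\overline{\mathcal A}_g)$ generated by the $\lambda_i$.*

The difficult part is to prove the relation
$$c(\mathbb E)\,c(\mathbb E^\vee)=1 \tag{1}$$
on the compactification.

### Previous proofs

Van der Geer [vdG] proved (1) on $\mathcal A_g$. For $\overline{\mathcal A}_g$ he sketched an argument using theta divisors on compactified families of varying level, and deferred the details.

Esnault and Viehweg [EV] gave a complete proof of (1) over $\mathbb C$, and a version in characteristic different from $2$. Their proof has three main ingredients:

1. a toroidal compactification of the universal abelian scheme at even level, with the cohomology of its logarithmic forms [FC, Ch. VI];
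2. an analysis of the fixed points of $-1$ on the degenerate fibres;
3. a logarithmic Riemann–Roch theorem, applied to a model of the quotient by $-1$.

Maillot and Rössler [MR] gave another proof over $\mathbb C$, with bounds on the torsion. They apply a relative Lefschetz fixed point formula to the compactified family.

In characteristic $p$ one can use Frobenius instead; see Wedhorn and Ziegler [WZ]. In characteristic zero that method gives the relation only in cohomology.

### What is new

We replace all three ingredients by the following principle.

**Theorem B.** *Let $F\in\mathbb Q[u_1,u_2,\dots]$ be homogeneous of degree $k\ge1$. If $F(\lambda_1,\lambda_2,\dots)=0$ in $CH^k(\mathcal A_h)$ for every $h$, then $F(\lambda_1,\lambda_2,\dots)=0$ in $CH^k(\overline{\mathcal A}_g)$ for every $g$ and every smooth toroidal compactification.*

The idea is as follows. Along a boundary stratum, $G$ is an extension of an abelian scheme by a torus, so $F(\lambda)$ vanishes on each stratum. It would then vanish globally if the Euler classes of the normal bundles were not zero divisors. They are nilpotent, but they have the cancellation property we need once we multiply by a fixed abelian variety and let the extension class move in it.

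Theorem B uses only the boundary charts that define the toroidal compactifications. Riemann–Roch is then needed once, in its ordinary form, for an abelian scheme. No degenerate fibre is compactified and no boundary term is computed. No level structure is used, so no prime has to be inverted. I know of no earlier complete proof over $\mathbb Z$.

### Borrowed ideas

The Euler class criterion is due to Atiyah and Bott [AB]. Grushevsky, Hulek and Tommasi [GHT] stabilize toroidal strata by multiplying with elliptic curves. They work in cohomology and rely on Borel's stability theorem, which we do not use. The calculation in §4.1 is a known variant of van der Geer's, with the Poincaré bundle in place of the theta divisor; compare [H+]. The argument in §4.2 is the one van der Geer uses for $\mathcal A_g$.

## 2. Standard facts

### 2.1. Chow rings

We use the Chow rings of smooth quotient stacks [EG], over a field or a ring of algebraic integers; for the latter case see also [Fu, Ch. 20]. Our stacks are quotient stacks because their stabilizers act faithfully on the fibres of $G$, hence on jets of high order along the zero section.

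We use the localization sequence, the projection and self-intersection formulas, and base change in transversal squares. By the projection formula, pull-back is injective along finite flat surjections and along proper birational maps of smooth stacks. Vector bundles on the base have trivial rational Chern classes.

### 2.2. The boundary

The following facts are part of the construction of $\overline{\mathcal A}_g$. See [FC, Ch. III, §IV.2 and Theorem IV.5.7], or [La, Theorem 6.4.1.1].

**Fans and strata.** Let $Q_g$ be the cone of positive semidefinite symmetric $g\times g$ matrices with rational kernel. A *fan* means a smooth $GL_g(\mathbb Z)$-admissible decomposition of $Q_g$. Fans exist, and each defines a smooth proper stack $\overline{\mathcal A}_g$. Any two fans have a common refinement. A refinement induces a proper birational map compatible with $G$. For $r\le g$, the cone $Q_r$ is a face of $Q_g$, and a fan on $Q_g$ induces one on $Q_r$.

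The stack $\overline{\mathcal A}_g$ has one smooth stratum $Z_g(\sigma)$, of codimension $\dim\sigma$, for each orbit of cones $\sigma$. Let $Z_g^d$ be the union of the strata of codimension $d$, and $U_g^d$ the union of those of codimension at most $d$. Then $U_g^d$ is open and $U_g^0=\mathcal A_g$. The substack $Z_g^d$ is smooth and closed in $U_g^d$, with complement $U_g^{d-1}$. We write $N$ for its normal bundle.

**Degeneration data.** For sections $a,b$ of a principally polarized abelian scheme, let $\langle a,b\rangle$ be the pull-back of the Poincaré bundle by $(a,b)$. This line bundle is symmetric and bimultiplicative in $a,b$. On a product of abelian schemes,
$$\langle(a,x),(b,y)\rangle=\langle a,b\rangle\otimes\langle x,y\rangle .$$

Over a complete normal base, Mumford's construction describes a degeneration with toric part $\mathbb G_m^r$ by data $(A,a_1,\dots,a_r,(q_{ij}))$. Here $A$ is the abelian part, and the sections $a_i$ of $A$ classify its extension by $\mathbb G_m^r$. The periods $q_{ij}=q_{ji}$ are generic trivializations of $\langle a_i,a_j\rangle^{-1}$.

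Consider a semi-abelian scheme over a normal noetherian base, with principally polarized abelian generic fibre. Its classifying map extends to $\overline{\mathcal A}_g$ if, for each completed strict local ring, the matrices $(v(q_{ij}))$ lie in one cone of the fan. Here $v$ runs over the discrete valuations that are nonnegative on the ring. The extension is unique, and it pulls $G$ back to the given family.

**Charts.** Each orbit of cones contains a cone $\sigma\subset Q_r$, for some $r\le g$, whose relative interior consists of positive definite $r\times r$ matrices. Put $d=\dim\sigma$ and $s=r(r+1)/2$. Since $\sigma$ is smooth, there is a $\mathbb Z$-basis $m_1,\dots,m_s$ of the integral linear forms on symmetric $r\times r$ matrices such that
$$\sigma=\{m_1,\dots,m_d\ge0,\quad m_{d+1}=\dots=m_s=0\}.$$
Write $m_\nu(b)=\sum_{i\le j}m_{\nu,ij}\,b_{ij}$. On the stack of tuples $(A,a_1,\dots,a_r)$ with $A\in\mathcal A_{g-r}$ and $a_i\in A$, define line bundles
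$$L_\nu=\bigotimes_{i\le j}\langle a_i,a_j\rangle^{-m_{\nu,ij}}\qquad(1\le\nu\le s).$$
Let $Y_g(\sigma)$ classify such tuples together with trivializations of $L_{d+1},\dots,L_s$.

Complete the vector bundle $L_1\oplus\dots\oplus L_d$ on $Y_g(\sigma)$ along its zero section, and take the stack quotient by the finite stabilizer of $\sigma$ in $GL_r(\mathbb Z)$. The result is the formal completion of $\overline{\mathcal A}_g$ along $Z_g(\sigma)$. The coordinate in $L_\nu$ is the monomial $\prod_{i\le j}q_{ij}^{m_{\nu,ij}}$. In particular:

**(a)** The map $Y_g(\sigma)\to Z_g(\sigma)$ is finite étale and surjective, and $N$ pulls back to $L_1\oplus\dots\oplus L_d$.

**(b)** On $Y_g(\sigma)$, the group $G$ is an extension of $A$ by $\mathbb G_m^r$. Hence the $\lambda_i$ on $Y_g(\sigma)$ are the pull-backs of the $\lambda_i$ on $\mathcal A_{g-r}$.

### 2.3. Adding a constant factor

Fix a fan on $Q_h$ and the induced fan on $Q_n$, where $n\le h$. Let $B$ be a principally polarized abelian scheme of dimension $h-n$ over the base. If $G$ has degeneration data $(A,a_i,q_{ij})$, then $G\times B$ has data $(A\times B,(a_i,0),q_{ij})$. The periods are unchanged. So the extension criterion gives a morphism
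$$\iota:\overline{\mathcal A}_n\to\overline{\mathcal A}_h,\qquad \iota^*G=G\times B,\qquad \iota^*\lambda_i=\lambda_i .$$
In the charts, $\iota$ sends $(A,a_i)$ to $(A\times B,(a_i,0))$ and is the identity on the coordinates in the $L_\nu$. Therefore:

**(c)** The scheme-theoretic inverse image of $Z_h^d$ is $Z_n^d$. Both have codimension $d$, so $\iota$ is transversal to $Z_h^d$.

## 3. Proof of Theorem B

We need an elliptic curve $C$ over the base. Every field has one. Over $\mathbb Z$, pass to the ring of integers of $\mathbb Q(\sqrt[3]{28})$, over which
$$y^2+\sqrt[3]{28}\,xy+y=x^3$$
has discriminant $1$. This base change is finite and flat, so it suffices to prove the conclusion after making it.

**Cancellation Lemma.** *Let $1\le d\le k$ and $h=(4k+1)n$, and define $\iota$ using $B=C^{4kn}$ with the product polarization. If $\beta\in CH^{k-d}(Z_h^d)$ satisfies $c_d(N)\,\beta=0$, then $\iota^*\beta=0$ in $CH^{k-d}(Z_n^d)$.*

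*Proof.* Fix a stratum of $Z_n^d$. Represent it by a cone $\sigma\subset Q_r$ as in §2.2, with $r\le n$. Put $Y_n=Y_n(\sigma)$ and $Y_h=Y_h(\sigma)$, and pull $\beta$ back to $Y_h$. By (a), it suffices to prove that $\iota^*\beta=0$ on $Y_n$.

*Step 1: move the extension class.* There are vectors $w_1,\dots,w_r\in\mathbb Z^{4n}$ whose Gram matrix $\rho=(w_i\cdot w_j)$ lies in the relative interior of $\sigma$. To find them, take a rational point of the relative interior and diagonalize it as a quadratic form over $\mathbb Q$. Write each of its $r$ positive diagonal entries as a sum of four rational squares, clear denominators, and pad with zeros. Thus
$$m_\nu(\rho)>0\quad(\nu\le d),\qquad m_\nu(\rho)=0\quad(\nu>d).$$

Put $P=C^k$, so that $B=P^{4n}$. For $x\in P$, let $w_ix\in B$ be the point obtained by multiplying $x$ by the entries of $w_i$. Consider the assignment
$$\big((A,a_i),\,x\big)\longmapsto\big(A\times B,\,(a_i,w_ix)\big). \tag{2}$$
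Bimultiplicativity gives
$$\langle(a_i,w_ix),(a_j,w_jx)\rangle=\langle a_i,a_j\rangle\otimes\langle x,x\rangle^{w_i\cdot w_j}.$$
So (2) pulls $L_\nu$ back to $L_\nu\otimes\langle x,x\rangle^{-m_\nu(\rho)}$. For $\nu>d$ this is $L_\nu$ itself, and we keep its given trivialization. Hence (2) defines a morphism
$$\mu:Y_n\times P\to Y_h,\qquad \mu|_{Y_n\times0}=\iota .$$

Put $t=c_1\langle x,x\rangle\in CH^1(P)$. Pulling back the hypothesis by $\mu$ gives
$$\prod_{\nu=1}^d\big(c_1(L_\nu)-m_\nu(\rho)\,t\big)\cdot\mu^*\beta=0. \tag{3}$$
The product is a polynomial of degree $d$ in $t$ over $CH^*(Y_n)$. Its leading coefficient is a nonzero rational number.

*Step 2: integrate over $P$.* Let $\pi:Y_n\times P\to Y_n$ be the projection, which has relative dimension $k$. For $j\ge0$ put
$$\gamma_j=\pi_*(t^j\,\mu^*\beta)\in CH^{j-d}(Y_n).$$
The classes $\gamma_0,\dots,\gamma_{d-1}$ vanish because they have negative codimension. Multiply (3) by $t^j$ and apply $\pi_*$. This expresses $\gamma_{j+d}$ as a $CH^*(Y_n)$-linear combination of $\gamma_j,\dots,\gamma_{j+d-1}$. By induction, every $\gamma_j$ vanishes.

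Let $o_i\in CH^1(P)$ be the pull-back of the origin of the $i$-th factor $C$. Then $t=2(o_1+\dots+o_k)$ and $o_i^2=0$, so $t^k=2^kk!\,[0]$. Consequently
$$0=\gamma_k=2^kk!\;\iota^*\beta.\qquad\square$$

*Proof of Theorem B.* Write $\alpha=F(\lambda_1,\lambda_2,\dots)$ in every dimension. We have $\iota^*\alpha=\alpha$. By (a), (b) and the hypothesis, $\alpha$ restricts to zero on every stratum.

Put $g_d=(4k+1)^{k-d}g$ for $0\le d\le k$. Choose a fan on $Q_{g_0}$, and use the induced fans in all smaller dimensions. We claim that
$$\alpha=0\quad\text{on }U^d_{g_d}\qquad(0\le d\le k).$$

For $d=0$ this is the hypothesis. Let $d\ge1$, and put $h=g_{d-1}$ and $n=g_d$. Let $j_h:Z_h^d\to U_h^d$ and $j_n:Z_n^d\to U_n^d$ be the inclusions. By induction, $\alpha$ vanishes on $U_h^{d-1}$. The localization sequence therefore gives
$$\alpha|_{U_h^d}=j_{h*}\beta\qquad\text{for some }\beta\in CH^{k-d}(Z_h^d).$$
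By the self-intersection formula,
$$c_d(N)\,\beta=\alpha|_{Z_h^d}=0 .$$
The lemma gives $\iota^*\beta=0$. By (c),
$$\alpha|_{U_n^d}=\iota^*j_{h*}\beta=j_{n*}\iota^*\beta=0 .$$
This proves the claim.

Taking $d=k$, we find that $\alpha$ vanishes on $U_g^k$. The complement of $U_g^k$ has codimension greater than $k$, so $\alpha=0$ in $CH^k(\overline{\mathcal A}_g)$.

This proves the theorem for one fan on $Q_g$. Given any other fan, pass to a common refinement. The two pull-back maps are injective and preserve $\alpha$, so $\alpha$ vanishes for the other fan too. $\square$

## 4. Proof of Theorem A

### 4.1. The relation

We first work on the open stack $\mathcal A_g$. Its Chow groups are computed on smooth quasi-projective approximations [EG], so ordinary Grothendieck–Riemann–Roch applies [Fu, §§15.2, 20.1].

Let $\mathcal X$ be the universal abelian scheme and $f:\mathcal X\times_{\mathcal A_g}\mathcal X\to\mathcal A_g$ the projection. Let $\mathcal P$ be the Poincaré bundle and put $\eta=c_1(\mathcal P)$. On each fibre, the cohomology of $\mathcal P$ is one-dimensional and concentrated in degree $g$ [Mu, §13]. Thus $Rf_*\mathcal P=M[-g]$ for a line bundle $M$. The relative tangent bundle is $f^*(\mathbb E^\vee\oplus\mathbb E^\vee)$, so Riemann–Roch gives
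$$(-1)^ge^{c_1(M)}=f_*(e^\eta)\,\operatorname{td}(\mathbb E^\vee)^2. \tag{4}$$

The map $\phi=[2]\times\mathrm{id}$ is finite flat of degree $2^{2g}$. It satisfies $f\phi=f$ and $\phi^*\eta=2\eta$. Hence
$$2^jf_*(\eta^j)=f_*\phi_*\phi^*(\eta^j)=2^{2g}f_*(\eta^j),$$
so $f_*(\eta^j)=0$ for $j\ne2g$. Therefore $f_*(e^\eta)$ lies in $CH^0$, and by (4) it equals $(-1)^g$.

Taking logarithms in (4), we obtain
$$\tfrac12c_1(M)=\log\operatorname{td}(\mathbb E^\vee)=-\tfrac12\lambda_1-\sum_{j\ge1}\frac{B_{2j}}{2j}\operatorname{ch}_{2j}(\mathbb E).$$
The Bernoulli numbers $B_{2j}$ are nonzero. So $\operatorname{ch}_{2j}(\mathbb E)=0$ on $\mathcal A_g$ for all $j\ge1$ and all $g$.

For $j\ge1$, the class $\operatorname{ch}_{2j}$ is a polynomial in the Chern classes that does not depend on the rank. Theorem B now gives $\operatorname{ch}_{2j}(\mathbb E)=0$ on $\overline{\mathcal A}_g$. Relation (1) follows, because
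$$\log\big(c(\mathbb E)c(\mathbb E^\vee)\big)=-\sum_{j\ge1}\frac{(2j)!}{j}\operatorname{ch}_{2j}(\mathbb E).$$
Thus $u_i\mapsto\lambda_i$ defines a graded surjection from $R_g$ onto the tautological ring.

### 4.2. There are no further relations

Write the $u_i$ as the elementary symmetric functions of $\xi_1,\dots,\xi_g$. Up to sign, the $g$ relations defining $R_g$ are the elementary symmetric functions of $\xi_1^2,\dots,\xi_g^2$. Their only common zero is the origin. So $R_g$ is a graded Artinian complete intersection, with generators of degrees $1,\dots,g$ and relations of degrees $2,4,\dots,2g$.

It is therefore Gorenstein, with top degree
$$D=\sum_{i=1}^g(2i-i)=\frac{g(g+1)}2 .$$
Its degree $D$ part is one-dimensional and is contained in every nonzero ideal. To prove injectivity, it suffices to show that $\lambda_1^D\ne0$.

Over a field, $\overline{\mathcal A}_g$ is proper of dimension $D$. It has a generically finite map to the minimal compactification, and a positive power of $\det\mathbb E$ is the pull-back of an ample line bundle under this map [FC, Theorem V.2.3]. Hence $\deg\lambda_1^D>0$. Over $\mathbb Z$, the class $\lambda_1^D$ is nonzero because its restriction to the generic fibre is nonzero. This proves Theorem A. $\square$
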